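\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\title[Fundamental groups of Calabi--Yau varieties]
{Every Finite Group Is the Fundamental Group of a Calabi--Yau Variety}
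\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14F35, 14M25, 58J20}
\keywords{Calabi--Yau variety, fundamental group, free action,
toric hypersurface, mod $2$ index}

\begin{document}

\begin{abstract}
We determine the fundamental groups of irreducible Calabi--Yau varieties
with canonical singularities. These groups are known to be finite, and we
prove that every finite group occurs. The examples come from finite
quotients of toric hypersurfaces, can be taken terminal, and have dimension
congruent to $3$ modulo $4$. No other congruence class would do. In even
dimension the group is trivial, and we show that in dimension congruent to
$1$ modulo $4$ it has a normal Sylow $2$-subgroup, hence is solvable. This
restriction applies in particular to manifolds with holonomy $SU(n)$.
Among such manifolds we also realize every finite $p$-group whose elements
of order $p$ commute.
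\end{abstract}
\maketitle

\section{Introduction}

A finiteness theorem for fundamental groups does not say which finite
groups appear. Serre \cite{Serre1958} realized all of them on smooth
projective varieties, by cutting away the fixed points of a linear action
with equations of large degree. A trivial canonical bundle leaves no
freedom to raise the degrees.

The fundamental group of a compact manifold with holonomy $SU(n)$ is finite
\cite{Beauville1983}. The singular counterparts of these manifolds are the
Calabi--Yau factors in the decomposition theorem for klt varieties with
numerically trivial canonical class \cite{GKP2016,GGK2019,HP2019}.
Their fundamental groups were studied in \cite[\S13]{GGK2019} and are now
also known to be finite; see Fu--Guo--Song--Wang
\cite[Theorem~1.2]{FGSW2026} and the work of Guo--Song--Sturm credited
there. This leaves the realization problem, which we divide into three
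questions:
\begin{enumerate}
\item[(i)] Is every finite group the fundamental group of a Calabi--Yau
variety?
\item[(ii)] Is any finite group excluded in a given odd dimension?
\item[(iii)] How far from abelian can the group be when the variety is
smooth?
\end{enumerate}
We answer (i) affirmatively, answer (ii) affirmatively in every dimension
$4\ell+1$, and show in (iii) that the derived length is unbounded.

\begin{convention}\label{conv:cy}
A \emph{Calabi--Yau variety} is a normal complex projective variety $X$ of
dimension $n\ge2$, with canonical singularities and
$\omega_X\simeq\OO_X$, such that
\[
H^0(X',\Omega_{X'}^{[q]})=0\qquad(0<q<n)
\]
for every connected finite quasi-\'etale cover $X'\to X$. A smooth one is
called a \emph{Calabi--Yau manifold}. By $\pi_1(X)$ we mean the
topological fundamental group of the whole of $X$.
\end{convention}

This is the definition used in \cite{GKP2016,GGK2019}. For smooth $X$ it
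says that the Ricci-flat K\"ahler metrics have holonomy $SU(n)$. The
condition on covers rules out quotients of products, for which
question~(i) would be easy.

\subsection{Realization of all finite groups}
The main result is the following.

\begin{theorem}\label{thm:main}
For every finite group $G$ there is a Calabi--Yau variety $X$ with
\[
\pi_1(X)\simeq G.
\]
It can be chosen $\QQ$-factorial and terminal, of arbitrarily large
dimension congruent to $3$ modulo $4$.
\end{theorem}

All the examples come from one series of hypersurfaces. For squarefree $m$
divisible by $5$ we write down a $\mu_m$-invariant Laurent polynomial $f$
on the torus with cocharacter lattice $\ZZ[\zeta_m]$. The equation
\[
f(x_1)+\cdots+f(x_k)=t
\]
defines a Calabi--Yau variety $Y$ with simply connected regular locus. The
monomial group $\mu_m\wr S_k$ acts on $Y$, and a monomial matrix has a
fixed point on $Y$ exactly when it has eigenvalue $1$. We then find a
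monomial group $\Gamma$ in which the elements with eigenvalue $1$ generate
a normal subgroup with quotient $G$, and pass to $Y/\Gamma$.

\subsection{An obstruction in dimension $4\ell+1$}
The congruence in Theorem~\ref{thm:main} is forced.

\begin{theorem}\label{thm:obstruction}
Let $X$ be a Calabi--Yau variety, smooth or singular, of dimension
$n\equiv1\pmod4$. Then $\pi_1(X)$ has a normal Sylow $2$-subgroup. In
particular, it is solvable.
\end{theorem}

For instance, no Calabi--Yau fivefold has fundamental group $S_3$, whereas
Davies \cite{Davies2011} constructed a smooth Calabi--Yau threefold with
this group.

\begin{corollary}\label{cor:residue}
The fundamental groups of Calabi--Yau varieties are exactly the finite
groups. For $r\in\ZZ/4$, the following are equivalent:
\begin{enumerate}
\item every finite group occurs in some dimension congruent to $r$;
\item some nonsolvable group occurs in a dimension congruent to $r$;
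\item $r=3$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem~1.2]{FGSW2026}, the fundamental group of a projective klt
variety with numerically trivial canonical class is finite if all its
finite \'etale covers have irregularity zero. This applies to Calabi--Yau
varieties by Lemma~\ref{lem:cohomology}. In even dimension the same lemma
gives $\chi(\OO)=2$ on $X$ and on its universal cover, so $\pi_1(X)=1$.
The rest follows from Theorems~\ref{thm:main} and~\ref{thm:obstruction}.
\end{proof}

\subsection{Smooth examples}
The varieties in Theorem~\ref{thm:main} are singular in general, and we do
not settle question~(i) for manifolds. For $p$-groups we have the
following smooth result.

\begin{theorem}\label{thm:smooth}
Let $\Gamma$ be a finite $p$-group in which any two elements of order $p$
commute. Then $\Gamma$ is the fundamental group of a Calabi--Yau manifold.
Consequently every finite $p$-group is a quotient of the fundamental group
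of a Calabi--Yau manifold, and these fundamental groups have unbounded
derived length.
\end{theorem}

\subsection{Relation to earlier work and organization}
Earlier realization results concern mainly threefolds. Beauville
\cite{Beauville1999} obtained the quaternion group, and Borisov--Hua
\cite{BorisovHua2008} obtained nonabelian groups of order $64$. Hua
\cite{Hua2011} and Braun \cite{Braun2011} classified free linear actions
on complete intersections, and Davies \cite{Davies2011} reached further
groups by letting a normal subgroup acquire fixed points. All the groups
in these papers are solvable. We know of no earlier nonsolvable example
under Convention~\ref{conv:cy}, and of no earlier result that excludes a
finite group in an odd dimension.

Several ingredients have precedents. Lattice automorphisms act freely on
an anticanonical toric hypersurface in the example of
Braun--Candelas--Davies \cite{BCD2010}. Calabi--Yau hypersurfaces beyond
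the reflexive case are studied in \cite{ACG2016,Batyrev2017}; we give
direct proofs because our equation is not general in its linear system.
In group theory, the quotient of a linear group by the elements with
eigenvalue $1$ is a generalized Frobenius complement
\cite{LouPassman1966}, and Scoppola \cite{Scoppola1991} showed that the
$p$-groups occurring in Frobenius--Wielandt complements are unrestricted.
Our Proposition~\ref{prop:monomial} adapts the construction of
Malestein--Putman \cite[\S2]{MalesteinPutman2019}, in which a homogeneous
polynomial over $\FF_p$ defines a central character of a Zassenhaus
quotient of a free group.

Theorem~\ref{thm:obstruction} is a holomorphic analogue of the
restrictions of Milnor \cite{Milnor1957}, Lee \cite{Lee1973} and Davis
\cite{Davis1983} on free actions on homology spheres. It rests on the
mod~$2$ index theorem \cite{AtiyahSinger1971,AtiyahRees1976}, and its
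one-dimensional model is the parity of theta characteristics
\cite{Mumford1971}.

Section~\ref{sec:prelim} collects three lemmas used repeatedly.
Theorems~\ref{thm:main}, \ref{thm:obstruction} and~\ref{thm:smooth} are
proved in Sections~\ref{sec:realization}, \ref{sec:obstruction}
and~\ref{sec:smooth}, respectively. Section~\ref{sec:scope} discusses the
singularities and states what remains open.

\section{Preliminaries on covers and quotients}\label{sec:prelim}

\begin{lemma}\label{lem:cohomology}
If $Y$ is a projective variety with canonical singularities, then
$h^0(Y,\Omega_Y^{[q]})=h^q(Y,\OO_Y)$, and this number can be computed on
any resolution. In particular, a connected finite \'etale cover $Y$ of a
Calabi--Yau $n$-fold has $h^q(Y,\OO_Y)=1$ for $q=0,n$, and
$h^q(Y,\OO_Y)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\widetilde Y\to Y$ be a projective resolution. Reflexive forms extend
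to $\widetilde Y$ by \cite[Theorem~1.4]{GKKP2011}, and canonical
singularities are rational \cite[Theorem~5.22]{KM1998}. Now apply Hodge
symmetry on $\widetilde Y$.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $Y$ be a normal projective variety of dimension $n\ge2$ with canonical
singularities. Assume that $\omega_Y\simeq\OO_Y$, that $H^q(Y,\OO_Y)=0$
for $0<q<n$, and that $Y_\reg$ is simply connected. Let a finite group
$\Gamma$ act on $Y$, preserving a generator of $\omega_Y$. Then
$X=Y/\Gamma$ is a Calabi--Yau variety, and
\[
\pi_1(X)\simeq\Gamma/\Gamma_0,
\]
where $\Gamma_0$ is generated by the elements having a fixed point on $Y$.
\end{lemma}

\begin{proof}
The kernel of the action lies in $\Gamma_0$, so we may assume that the
action is faithful. A nontrivial element fixing a divisor pointwise would
be a pseudoreflection at a general point of that divisor, and could not
preserve a volume form. Hence $Y\to X$ is quasi-\'etale and
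$\omega_X\simeq\OO_X$. The quotient is klt
\cite[Proposition~5.20]{KM1998}, and it is canonical because $K_X$ is
Cartier.

Let $X'\to X$ be a connected quasi-\'etale cover. Choose an open subset of
$X_\reg$, with complement of codimension at least two in $X$, over which
both $X'$ and $Y$ are \'etale. Its inverse image in $Y$ is simply
connected, and therefore covers its inverse image in $X'$. Thus reflexive
forms on $X'$ inject into those on $Y$, which vanish in degrees $0<q<n$ by
Lemma~\ref{lem:cohomology}.

Since $Y$ is normal, $\pi_1(Y_\reg)\to\pi_1(Y)$ is surjective. So $Y$ is
simply connected, and the formula for $\pi_1(X)$ is Armstrong's theorem
\cite{Armstrong1968}.
\end{proof}

For a finite group $G$, choose a presentation $G=\Lambda/R$ in which
$\Lambda$ is free of finite rank and one of its free generators, say $y$,
maps to $1\in G$. Then $R$ is free of finite rank $d\ge1$. For a prime
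$p$, conjugation makes
\[
V_p=R/[R,R]R^p\simeq\FF_p^d
\]
a $G$-module.

\begin{lemma}\label{lem:relation}
\begin{enumerate}
\item If $h\in\Lambda$ has image of order $p$ in $G$, then the class of
$h^p$ in $V_p$ is nonzero and is fixed by that image.
\item The vectors with trivial stabilizer in $G$ span $V_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\Lambda'=\langle h\rangle R$ is free, so the homomorphism
$\Lambda'\to\Lambda'/R\simeq\ZZ/p$ lifts to $\Lambda'\to\ZZ/p^2$. The lift
maps $R$ into $p\ZZ/p^2$, hence kills $[R,R]R^p$. It sends $h$ to a
generator, hence does not kill $h^p$. As $h$ commutes with $h^p$, this
proves~(1).

The module $V_p$ is the first homology with $\FF_p$-coefficients of the
Cayley graph of $G$. The edges labelled $y$ are loops, one at each vertex.
Taking their coefficients defines an equivariant surjection
$V_p\to\FF_p[G]$. The inverse images of the basis elements $g\in G$
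consist of vectors with trivial stabilizer, and together they span $V_p$.
\end{proof}

\section{A Calabi--Yau variety with prescribed fundamental group}
\label{sec:realization}

Write $\mu_m$ for the group of $m$-th roots of unity, and
$W_{m,k}=\mu_m\wr S_k$ for the group of monomial $k\times k$ matrices with
nonzero entries in $\mu_m$. We begin with the group theory and then
construct a variety on which $W_{m,k}$ acts.

\subsection{A monomial representation}

\begin{proposition}\label{prop:monomial}
Let $G$ be a finite group and let $m$ be the product of the primes
dividing $5|G|$. There are a finite group $\Gamma$, a surjection
$\Gamma\to G$ with kernel $K$, and a homomorphism
$\rho:\Gamma\to W_{m,k}$ for some $k$, such that the elements $g$ for
which $\rho(g)$ has eigenvalue $1$ generate exactly $K$.
\end{proposition}

\begin{proof}
Use the presentation $G=\Lambda/R$ of Section~\ref{sec:prelim}. Fix a
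prime $p\mid m$ and a power $q=q_p\ge p$ of $p$ with $q>(d-1)(p-1)$.

\medskip
\noindent\emph{Step 1: a polynomial on $V_p$.}
Given a line in $V_p$, choose coordinates $z_1,\dots,z_d$ in which it is
the first axis. The form
\[
z_1^{\,q-(d-1)(p-1)}\prod_{i=2}^d\bigl(z_1^{p-1}-z_i^{p-1}\bigr)
\]
has degree $q$. It is nonzero at the nonzero vectors of the line and
vanishes at all other vectors of $V_p$. Let $Q$ be the sum of these forms
over the lines that are fixed pointwise by some nontrivial element of $G$.
Then, for $0\ne v\in V_p$,
\begin{equation}\label{eq:Q}
Q(v)\ne0\quad\Longleftrightarrow\quad
v\text{ has nontrivial stabilizer in }G.
\end{equation}
Since $Q$ is homogeneous of degree $q$, there is a linear form $\lambda$
on $V_p^{\otimes q}$ with $\lambda(v^{\otimes q})=Q(v)$.

\medskip
\noindent\emph{Step 2: a $p$-group and a central character.}
Let $A=\bigoplus_{i\le q}V_p^{\otimes i}$ be the truncated tensor algebra,
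and write $\bar x\in V_p$ for the class of $x\in R$. Sending each member
$r$ of a free basis of $R$ to $1+\bar r$ defines the Magnus isomorphism
$\FF_p[R]/I^{q+1}\simeq A$, where $I$ is the augmentation ideal. Every
$x\in R$ maps to $1+\bar x$ plus terms of higher degree.

Let $R_p$ be the kernel of $R\to A^\times$, let $K_p=R/R_p$ be the image,
and put $Z_p=K_p\cap(1+V_p^{\otimes q})$. Then $K_p$ is a finite $p$-group
with Frattini quotient $V_p$. Both $R_p$ and the inverse image of $Z_p$
are characteristic in $R$, since they are defined by the conditions
$x-1\in I^{q+1}$ and $x-1\in I^q$. Define a character
\[
\chi_p:Z_p\longrightarrow\mu_p,\qquad
\chi_p(1+z)=\zeta_p^{\lambda(z)}.
\]
In characteristic $p$ we have $x^{p^i}=1+(x-1)^{p^i}$, and the term of
lowest degree in $(x-1)^{p^i}$ is $\bar x^{\otimes p^i}$ when
$\bar x\ne0$ and $p^i\le q$. Therefore, for $x\in K_p$ with $\bar x\ne0$,
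\begin{equation}\label{eq:power}
\langle x\rangle\cap Z_p=\langle x^q\rangle,\qquad
\chi_p(x^q)=\zeta_p^{Q(\bar x)}.
\end{equation}

\medskip
\noindent\emph{Step 3: induction.}
Put $\Gamma=\Lambda/\bigcap_{p\mid m}R_p$. The kernel of $\Gamma\to G$ is
$K=\prod_pK_p$, and $Z=\prod_pZ_p$ is normal in $\Gamma$. Let
$\chi=\prod_p\chi_p:Z\to\mu_m$ and $\rho=\Ind_Z^\Gamma\chi$. In a basis
given by coset representatives, $\rho$ takes values in $W_{m,k}$ with
$k=[\Gamma:Z]$. An element of $Z$ acts diagonally, by the values of $\chi$
on its conjugates.

Suppose that $g\notin K$. For some prime $p$, a power $h$ of $g$ has
$p$-power order and has image of order $p$ in $G$. Then $h^p\in K_p$. By
Lemma~\ref{lem:relation}(1), its class in $V_p$ is nonzero and has
nontrivial stabilizer. By \eqref{eq:Q} and \eqref{eq:power}, the element
$h^{pq_p}$ lies in $Z$ and is not in the kernel of $\chi$. The same
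argument applies to every conjugate of $h$. Hence $\rho(h^{pq_p})$ has no
eigenvalue $1$, and neither does $\rho(g)$.

Now let $x\in K_p$ be such that $\bar x$ is nonzero and has trivial
stabilizer. By \eqref{eq:Q} and \eqref{eq:power}, $\chi$ is trivial on
$\langle x\rangle\cap Z$. The sum of the $\langle x\rangle$-translates of
the basis vector belonging to the trivial coset is then a nonzero fixed
vector of $\rho(x)$. By Lemma~\ref{lem:relation}(2), the classes of these
elements $x$ span the Frattini quotient of $K_p$. They therefore generate
$K_p$.
\end{proof}

Replacing $\rho$ by a direct sum of copies of itself, we may take $k$ as
large as we wish.

\subsection{An explicit invariant hypersurface}\label{subsec:hypersurface}
Let $m$ be squarefree and divisible by $5$, and let $k\ge3$. Put
\[
N_0=\ZZ[\zeta_m]=\bigotimes_{p\mid m}\ZZ[\zeta_p],\qquad
T_0=N_0\otimes\CC^*.
\]
The lattice $N_0$ is generated by $\mu_m$, which also acts on it by
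multiplication. The only relation among the $p$-th roots of unity is that
their sum is zero. So there is a linear form $s_p$ on $\ZZ[\zeta_p]$ with
$s_p(1)=1$ and $s_p(\zeta_p)=-1$ that vanishes on the other $p$-th roots
of unity. Let $S\subset N_0^\vee$ be the $\mu_m$-orbit of
$\bigotimes_ps_p$, and define
\[
f=\sum_{s\in S}x^s\in\CC[T_0].
\]
The members of $S$ take only the values $0,\pm1$ on $\mu_m$, and the value
$-1$ is attained. By transitivity,
\begin{equation}\label{eq:minus-one}
\min_{s\in S}\langle s,u\rangle=-1\qquad\text{for every }u\in\mu_m.
\end{equation}
The representation $N_0^\vee\otimes\QQ$ of $\mu_m$ is irreducible and
nontrivial. Hence $S$ spans it and has sum zero, so the origin is an
interior point of the convex hull of $S$. The same is true of
$\mu_m\subset N_0$.

Let $P_0$ be the projective toric variety of the fan over the faces of the
convex hull of $\mu_m$. All points of $\mu_m$ are vertices, again by
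transitivity, and they are primitive by \eqref{eq:minus-one}. Thus the
toric divisors $D_u\subset P_0$ are indexed by $u\in\mu_m$, and $f$ has a
simple pole along each of them. Set
\[
N=N_0^k,\qquad T=T_0^k,\qquad P=P_0^k,\qquad
F(x_1,\dots,x_k)=\sum_{j=1}^kf(x_j).
\]
The origin is interior to the Newton polytope of $F$. The group $W_{m,k}$
acts on $N$, $T$ and $P$, and it preserves $F$. For $t\in\CC$ outside a
finite set, which will be enlarged in the proofs below, let
\begin{equation}\label{eq:Y}
Y^\circ=\{F=t\}\subset T,\qquad Y=\overline{Y^\circ}\subset P.
\end{equation}
Then $Y^\circ$ is smooth, of dimension $n=k\varphi(m)-1$. Since
$5\mid m$, we have $n\equiv3\pmod4$.

\begin{proposition}\label{prop:canonical}
The variety $Y$ is normal and irreducible, has canonical singularities,
and satisfies $\omega_Y\simeq\OO_Y$ and $H^q(Y,\OO_Y)=0$ for $0<q<n$. The
group $W_{m,k}$ preserves a generator of $\omega_Y$.
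\end{proposition}

\begin{proof}
Let $B$ be the reduced toric boundary of $P$, and let $\theta$ be a
nonzero translation-invariant form of top degree on $T$. On $P$ we have
$\Div\theta=-B$ and $\Div(F-t)=Y-B$. Hence
\begin{equation}\label{eq:form}
\Div\frac{\theta}{F-t}=-Y,
\end{equation}
and there is an exact sequence
\begin{equation}\label{eq:ideal}
0\longrightarrow\omega_P\longrightarrow\OO_P
\longrightarrow\OO_Y\longrightarrow0.
\end{equation}
The toric variety $P$ is Cohen--Macaulay and has $H^i(P,\OO_P)=0$ for
$i>0$ \cite[\S9.2]{CLS2011}. By Serre duality, $H^i(P,\omega_P)=0$ for
$i\le n$. Therefore $H^0(Y,\OO_Y)=\CC$ and $H^q(Y,\OO_Y)=0$ for $0<q<n$.
Applying $\mathcal Hom(-,\omega_P)$ to \eqref{eq:ideal} shows that
$\omega_Y=\mathcal Ext^1(\OO_Y,\omega_P)$ is the cokernel of the inclusion
$\omega_P\to\OO_P$. Thus $\omega_Y\simeq\OO_Y$.

Choose a resolution $\nu:\widetilde P\to P$ that is an isomorphism over
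$T$, such that $\widetilde B=\widetilde P\setminus T$ is a simple normal
crossing divisor and $F$ extends to a morphism $\widetilde P\to\PP^1$. For
general $t$, its fibre $\widetilde Y$ over $t$ is smooth and transverse to
all strata of $\widetilde B$. Let $E$ be a component of $\widetilde B$,
and put
\[
a_E=1+\ord_E\theta,\qquad b_E=-\ord_E(F-t)\ge0.
\]
The integer $a_E$ is the log discrepancy of $E$ for the toric pair
$(P,B)$. It is nonnegative, and it vanishes only if $\ord_E$ is the
monomial valuation of a nonzero vector $v\in N$. In that case
$\ord_E(F-t)$ is the minimum of $v$ on the Newton polytope of $F$, which
is negative. So $a_E+b_E\ge1$ in all cases, and on $\widetilde P$
\begin{equation}\label{eq:discrepancy}
\Div\frac{\theta}{F-t}=-\widetilde Y+\sum_Ec_EE,\qquad
c_E=a_E+b_E-1\ge0.
\end{equation}
Together with \eqref{eq:form}, this says that $K_P+Y\sim0$ and
\[
K_{\widetilde P}+\widetilde Y=\nu^*(K_P+Y)+\sum_Ec_EE.
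\]
Hence $(P,Y)$ is plt, and $Y$ is normal
\cite[Proposition~5.51]{KM1998}. Being connected, it is irreducible.

By \eqref{eq:discrepancy}, the residue $\omega$ of $\theta/(F-t)$ is a
regular $n$-form on the resolution $\widetilde Y$ of $Y$. It defines a
nonzero section of $\omega_Y\simeq\OO_Y$, hence a generator. As this
generator is regular on a resolution, $Y$ has canonical singularities.

Finally, an element of $W_{m,k}$ acts linearly on
$N\otimes\QQ=\QQ(\zeta_m)^k$ over the totally imaginary field
$\QQ(\zeta_m)$. Its determinant on $N$ is therefore positive, hence equal
to $1$. So it preserves $\theta$, $F$ and $\omega$.
\end{proof}

\subsection{The fundamental group of the regular locus}

\begin{lemma}\label{lem:open}
The inclusion $Y^\circ\subset T$ induces an isomorphism
$\pi_1(Y^\circ)\simeq\pi_1(T)=N$.
\end{lemma}

\begin{proof}
There is a finite set $\Sigma\subset\CC$, containing the critical values
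of $f$, such that $f$ is a locally trivial topological fibration over
$U=\CC\setminus\Sigma$ \cite{Verdier1976}. We may assume that $t$ is not a
sum of $k$ elements of $\Sigma$. Put
\[
T_U=f^{-1}(U)^k,\qquad Y_U=Y^\circ\cap T_U,\qquad
H=\{y_1+\cdots+y_k=t\}\subset\CC^k.
\]
Then $Y_U$ is the restriction of the fibration $T_U\to U^k$ to
$H\cap U^k$.

The space $U^k$ is the complement in $\PP^k$ of the hyperplanes
$y_j=\sigma y_0$, for $\sigma\in\Sigma$, and of the hyperplane $y_0=0$.
The closure of $H$ contains no nonempty intersection of these hyperplanes.
For those not at infinity this follows from the choice of $t$. Those at
infinity have equations $y_0=0$ and $y_j=0$ for $j$ in a proper subset of
$\{1,\dots,k\}$, and $y_1+\cdots+y_k$ does not vanish identically on
them. Thus the closure of $H$ is transverse to all strata of the
arrangement. By the Zariski--Lefschetz theorem
\cite[Chapter~1, \S6]{Dimca1992}, the pair $(U^k,H\cap U^k)$ is
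$(k-1)$-connected. The pair $(T_U,Y_U)$ has the same relative homotopy
groups. Since $k\ge3$, we obtain $\pi_1(Y_U)\simeq\pi_1(T_U)$.

The map $\pi_1(T_U)\to\pi_1(T)$ is surjective, and its kernel is normally
generated by meridians of the divisors $\{x_j\in D\}$, where $D$ runs
through the irreducible components of $f^{-1}(\Sigma)$. Fix such a
divisor and a general point $x_j\in D$. Because $k\ge3$, we can choose the
other coordinates $x_i\in f^{-1}(U)$ so that $\sum_if(x_i)=t$. Move $x_j$
in a small disc transverse to $D$, and preserve the equation by moving one
other coordinate, at which $df\ne0$. This gives a disc in $Y^\circ$ whose
boundary lies in $Y_U$ and is a meridian of the chosen divisor.

It follows that the kernel of the surjection $\pi_1(Y_U)\to\pi_1(T)$ dies
in $\pi_1(Y^\circ)$. Since $Y^\circ$ is smooth and irreducible,
$\pi_1(Y_U)\to\pi_1(Y^\circ)$ is surjective, and the lemma follows.
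\end{proof}

\begin{proposition}\label{prop:simply}
The regular locus of $Y$ is simply connected.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:open}, $\pi_1(Y_\reg)$ is a quotient of $N$. Write
$u^{(i)}\in N$ for the vector $u\in\mu_m$ placed in the $i$-th summand.

Fix $i\ne j$ and $u,u'\in\mu_m$. Choose general points of $D_u$ and
$D_{u'}$ in the $i$-th and $j$-th factors of $P$, and any points of $T_0$
in the other factors. Since $f$ has simple poles, $z=1/f(x_i)$ and
$z'=1/f(x_j)$ are part of a coordinate system at the resulting smooth
point of $P$. There $Y$ has the equation
\[
z+z'-czz'=0,\qquad c=t-\sum_{l\ne i,j}f(x_l).
\]
So this is a smooth point of $Y$. Keeping all other coordinates fixed, we
obtain a disc $z\mapsto(z,z/(cz-1))$ in $Y_\reg$. Its boundary lies in
$Y^\circ$ and has class $u^{(i)}+u'^{(j)}$. Hence
\[
u^{(i)}+u'^{(j)}=0\quad\text{in }\pi_1(Y_\reg).
\]
In particular, the image $a_i$ of $u^{(i)}$ does not depend on $u$, and
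$a_i+a_j=0$ for $i\ne j$. Three distinct indices give $2a_i=0$. The
relation $\sum_{u\in\mu_5}u=0$ in $N_0$ gives $5a_i=0$. Thus $a_i=0$ for
all $i$, and the $u^{(i)}$ generate $N$.
\end{proof}

\subsection{Fixed points and the quotient}

\begin{lemma}\label{lem:fixed}
For general $t$, a matrix $w\in W_{m,k}$ has a fixed point on $Y$ if and
only if it has eigenvalue $1$.
\end{lemma}

\begin{proof}
The matrix $w$ has eigenvalue $1$ exactly when it fixes a nonzero vector
of $\QQ(\zeta_m)^k$, or equivalently of $N$.

Suppose that $w$ fixes $0\ne v\in N$. Then it fixes pointwise the
corresponding one-parameter subgroup of $T$. The restriction of $F$ to
this subgroup has positive coefficients, and it involves both positive and
negative exponents because the origin is interior to the Newton polytope.
Such a Laurent polynomial takes every complex value, including $t$.

Suppose that $w$ fixes no nonzero vector. A fixed point of $w$ on $P$ lies
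in the torus orbit of a cone preserved by $w$. The sum of the primitive
generators of that cone is fixed, so the cone is zero. Hence the fixed
locus of $w$ on $P$ is the finite group $T^w$. It misses $Y$ as soon as
$t\notin F(T^w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$, $\Gamma$ and $\rho$ as in Proposition~\ref{prop:monomial}, with
$k\ge3$ as large as desired. Let $\Gamma$ act through $\rho$ on the
hypersurface \eqref{eq:Y}. Propositions~\ref{prop:canonical}
and~\ref{prop:simply} verify the hypotheses of Lemma~\ref{lem:quotient}.
By Lemma~\ref{lem:fixed}, the elements with a fixed point on $Y$ generate
$K$. Therefore $X_0=Y/\Gamma$ is a Calabi--Yau variety of dimension
$k\varphi(m)-1\equiv3\pmod4$, and
\[
\pi_1(X_0)\simeq\Gamma/K\simeq G.
\]

Let $X\to X_0$ be a projective crepant $\QQ$-factorial terminalization
\cite[Corollary~1.4.3]{BCHM2010}. Then $\omega_X\simeq\OO_X$. The
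fundamental group of a klt variety equals that of any resolution
\cite{Takayama2003}, so $\pi_1(X)\simeq G$. The map $X\to X_0$ is an
isomorphism outside a subset of codimension at least two in $X_0$. Hence
every connected quasi-\'etale cover of $X$ is birational to one of $X_0$.
Both covers have canonical singularities, so they have the same reflexive
forms by Lemma~\ref{lem:cohomology}. Thus $X$ is a Calabi--Yau variety.
\end{proof}

\section{The semicharacteristic of a flat bundle}\label{sec:obstruction}

Throughout this section $n=4\ell+1$. We use the following form of the
mod~$2$ index theorem.

\begin{theorem}[{\cite{AtiyahSinger1971}; see also
\cite[\S4]{AtiyahRees1976}}]\label{thm:index}
Let $M$ be a compact K\"ahler manifold of dimension $4\ell+1$, and let
$\Theta$ be a square root of $K_M$. Let $\mathcal F$ be a holomorphic
vector bundle with a nondegenerate symmetric bilinear form. Then
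\[
\sum_ih^{2i}(M,\mathcal F\otimes\Theta)\pmod2
\]
depends only on the topological orthogonal bundle underlying $\mathcal F$.
\end{theorem}

To match this with the statement for Dirac operators, reduce the structure
group of $\mathcal F$ from $O(r,\CC)$ to $O(r)$. The Chern connection
preserves the resulting real bundle, and the displayed sum is the
dimension of the space of positive harmonic spinors with coefficients in
that bundle. In real dimension $8\ell+2$, its parity is the mod~$2$ index.

\subsection{Topological invariance on a singular variety}
Let $X$ be a Calabi--Yau variety of dimension $n$. For a local system $L$
of Euclidean vector spaces with finite monodromy, put
\[
\beta(L)=\sum_ih^{2i}(X,L\otimes_\RR\OO_X)\pmod2.
\]
A resolution of $X$ need not be spin, so we apply
Theorem~\ref{thm:index} on projective space instead.

\begin{proposition}\label{prop:invariance}
If $L$ and $L'$ have the same class in $KO(X)$, then
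$\beta(L)=\beta(L')$.
\end{proposition}

\begin{proof}
The function $\beta$ is additive. After adding trivial local systems, we
may therefore assume that there is a continuous isometry $\phi:L\to L'$ of
the underlying real vector bundles.

Choose a finite surjective morphism $\pi:X\to\PP^n$. It is flat because
$X$ is Cohen--Macaulay. Duality and $\omega_X\simeq\OO_X$ give an
isomorphism of $\pi_*\OO_X$-modules
\[
\pi_*\OO_X\simeq\mathcal Hom\bigl(\pi_*\OO_X,\OO(-4\ell-2)\bigr).
\]
If $\tau$ is the image of $1$, then $(a,b)\mapsto\tau(\langle a,b\rangle)$
is a nondegenerate symmetric form on the vector bundle
\[
\mathcal F_L=\pi_*(L\otimes_\RR\OO_X)\otimes\OO(2\ell+1).
\]
With $\Theta=\OO(-2\ell-1)$ we have
$H^i(\PP^n,\mathcal F_L\otimes\Theta)=H^i(X,L\otimes_\RR\OO_X)$. By
Theorem~\ref{thm:index}, it suffices to construct a continuous isometry
$\mathcal F_L\to\mathcal F_{L'}$.

Call a continuous bundle map $\psi:L\to L'$ \emph{basic} if, near every
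point of $X$, its matrix in flat orthonormal frames has the form
$A\circ\pi$, with $A$ a continuous matrix function on an open subset of
$\PP^n$. We claim that a basic isometry exists. Since $\pi$ is proper with
finite fibres, there is a finite open cover $\{U_i\}$ of $\PP^n$ with the
following property. Each $\pi^{-1}(U_i)$ is a finite disjoint union of
open sets $U_{ia}$, on which $L$ and $L'$ are trivial and $\phi$ is within
$1/2$, in operator norm, of a constant map $\phi_{ia}$. For a partition of
unity $\{h_i\}$ subordinate to this cover, the map
\[
\psi_0=\sum_{i,a}(h_i\circ\pi)\,\mathbf 1_{U_{ia}}\,\phi_{ia}
\]
is basic and within $1/2$ of $\phi$. It is thus invertible, and
$\psi=\psi_0(\psi_0^*\psi_0)^{-1/2}$ is a basic isometry.

The fibre of $\mathcal F_L$ at $y\in\PP^n$ is the orthogonal sum
\[
\bigoplus_{x\in\pi^{-1}(y)}
\OO_{\pi^{-1}(y),x}\otimes\OO(2\ell+1)_y\otimes_\RR L_x,
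\]
where $\pi^{-1}(y)$ has its scheme structure. The maps
$\bigoplus_x\mathrm{id}\otimes\psi_x$ are isometries from the fibres of
$\mathcal F_L$ to those of $\mathcal F_{L'}$. To check continuity, take a
small neighbourhood $U$ of a given point, so that
$\pi^{-1}(U)=\bigsqcup_aU_a$ and $\psi$ has matrix $A_a\circ\pi$ on $U_a$.
Then
\[
\mathcal F_L|_U=\bigoplus_a
\bigl((\pi|_{U_a})_*\OO\otimes\OO(2\ell+1)\bigr)
\otimes_\RR\RR^{\operatorname{rk}L},
\]
and likewise for $L'$. In this decomposition our map is
$y\mapsto\bigoplus_a\mathrm{id}\otimes A_a(y)$, which is continuous.
\end{proof}

\subsection{Dihedral covers}

\begin{proposition}\label{prop:dihedral}
Let $p$ be an odd prime. A Calabi--Yau variety $X$ of dimension $4\ell+1$
has no connected \'etale Galois cover whose group is the dihedral group
$D$ of order $2p$.
\end{proposition}

\begin{proof}
Suppose that $Y\to X$ is such a cover. A real representation $V$ of $D$
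defines a Euclidean local system $L_V$ on $X$, and
\[
H^i(X,L_V\otimes_\RR\OO_X)=\bigl(H^i(Y,\OO_Y)\otimes_\RR V\bigr)^D.
\]
Since $n$ is odd, Lemma~\ref{lem:cohomology} shows that $H^0$ is the only
nonzero cohomology of $\OO_Y$ in even degree. Hence
\begin{equation}\label{eq:beta}
\beta(L_V)\equiv\dim V^D\pmod2.
\end{equation}

Let $V$ be a two-dimensional irreducible representation, let $\epsilon$ be
the sign character, and put $x=[V]-[1\oplus\epsilon]\in RO(D)$. The
restriction of $x$ to a subgroup $C$ of order two is zero. Therefore
\[
x\cdot[\RR[D/C]]=\Ind_C^D(x|_C)=0.
\]
In $KO(X)$, the class of $\RR[D/C]$ is $p+\eta$, where $\eta$ has rank
zero. Because $X$ is a connected finite complex, $\eta^e=0$ for some $e$.
It follows that $p^ex=(-\eta)^ex=0$ in $KO(X)$. By
Proposition~\ref{prop:invariance},
\[
p^e\beta(L_V)=p^e\beta(L_{1\oplus\epsilon}).
\]
By \eqref{eq:beta}, the left side is $0$ and the right side is $1$, a
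contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The group $G=\pi_1(X)$ is finite, as recalled in the proof of
Corollary~\ref{cor:residue}. Let $O_2(G)$ be its largest normal
$2$-subgroup, and suppose that $\overline G=G/O_2(G)$ has even order. By a
consequence of Baer's theorem \cite[Theorem~2.13]{Isaacs2008}, an
involution outside $O_2(\overline G)=1$ inverts an element of odd prime
order. So $\overline G$ contains a dihedral group $D$ of order $2p$, with
$p$ an odd prime.

Let $Y\to X$ be the \'etale cover with group $\overline G$. Then $Y/D$ is
an \'etale cover of $X$, hence a Calabi--Yau variety, and $Y\to Y/D$
contradicts Proposition~\ref{prop:dihedral}. Thus $\overline G$ has odd
order, and $O_2(G)$ is a Sylow $2$-subgroup. Solvability follows from the
Feit--Thompson theorem \cite{FeitThompson1963}.
\end{proof}

\section{Smooth quotients of diagonal complete intersections}
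\label{sec:smooth}

For $(\ZZ/2)^3$ acting on four diagonal quadrics in $\PP^7$, the
nonvanishing of the maximal minors of the coefficient matrix gives both
smoothness and freeness; see \cite[Proposition~3.1]{Wan2026}. We use the
same criterion for groups that also permute the coordinates. The minors
are controlled by an elementary observation, of the kind used by Arsovski
\cite{Arsovski2011}.

\begin{lemma}\label{lem:minor}
A square matrix whose entries are indeterminates, none of which is
repeated within a row or a column, has nonzero determinant.
\end{lemma}

\begin{proof}
Choose an indeterminate that occurs, say $e$ times. Its occurrences lie in
distinct rows and distinct columns. Up to sign, the coefficient of its
$e$-th power in the determinant is the complementary minor, which is
nonzero by induction on the size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We may assume that $\Gamma\ne1$. The elements of order dividing $p$ form
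an elementary abelian normal subgroup $V$; put $H=\Gamma/V$. The regular
representation of $\Gamma$ is $\bigoplus_\chi\Ind_V^\Gamma\chi$, where
$\chi$ runs through the characters of $V$. Hence the sum of four copies of
it has a basis
\[
x_{j,h}\qquad(1\le j\le4|V|,\ h\in H)
\]
such that $\gamma\in\Gamma$ sends $x_{j,h}$ to a $p$-th root of unity
times $x_{j,\gamma h}$. Put $r=4|\Gamma|/p$, and use this basis as
homogeneous coordinates on $\PP^{pr-1}$.

For $1\le i\le4|V|/p$ and $g\in H$, define
\[
\Phi_{i,g}=\sum_{j,h}c_{i,j}(g^{-1}h)\,x_{j,h}^p,
\]
where the $c_{i,j}(h)$ are general complex numbers. These $r$ forms are
permuted by $\Gamma$, since $\gamma\Phi_{i,g}=\Phi_{i,\gamma g}$. Let $Y$
be their common zero locus and let $C$ be their $r\times pr$ coefficient
matrix. No coefficient $c_{i,j}(h)$ is repeated within a row or a column
of $C$. By Lemma~\ref{lem:minor}, any $r$ columns of $C$ are linearly
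independent.

A point of $Y$ gives a linear relation among the columns indexed by its
nonzero coordinates, so it has more than $r$ such coordinates. The
Jacobian matrix $pC\operatorname{diag}(x_{j,h}^{p-1})$ therefore has rank
$r$ everywhere on $Y$. Thus $Y$ is a smooth complete intersection of odd
dimension $n=(p-1)r-1\ge3$. Its canonical bundle is trivial by adjunction.
By the Lefschetz theorem, it is simply connected and has
$H^q(Y,\OO_Y)=0$ for $0<q<n$.

An element $1\ne v\in V$ acts diagonally, and each $p$-th root of unity is
an eigenvalue of multiplicity $r$. Its fixed points in $\PP^{pr-1}$ have
at most $r$ nonzero coordinates, so they are not on $Y$. Every nontrivial
element of $\Gamma$ has a power in $V\setminus\{1\}$. Hence $\Gamma$ acts
freely. Since $n$ is odd, the holomorphic Lefschetz formula shows that it
acts trivially on $H^n(Y,\OO_Y)$, and so preserves the volume form. By
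Lemma~\ref{lem:quotient}, $Y/\Gamma$ is a Calabi--Yau manifold with
fundamental group $\Gamma$.

Finally, let $G=\Lambda/R$ be any finite $p$-group, and put
$\Gamma=\Lambda/[R,R]R^p$. This is a finite $p$-group mapping onto $G$. By
Lemma~\ref{lem:relation}(1), its elements of order $p$ lie in the abelian
subgroup $V_p$, so the first part applies. Finite $p$-groups have
unbounded derived length, which gives the last assertion.
\end{proof}

\section{Singularities and the scope of the results}\label{sec:scope}

Theorem~\ref{thm:main} can be stated for manifolds if one asks for the
Calabi--Yau condition only up to birational equivalence.

\begin{corollary}\label{cor:birational}
Every finite group is the fundamental group of a smooth projective variety
of Kodaira dimension zero whose universal cover has $h^{n,0}=1$ and
$h^{q,0}=0$ for $0<q<n$, where $n$ is the dimension.
\end{corollary}

\begin{proof}
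Take a projective resolution of the variety $X$ in
Theorem~\ref{thm:main}. It has Kodaira dimension zero because $X$ is
canonical and $K_X\sim0$, and it has the same fundamental group by
\cite{Takayama2003}. Its universal cover is a resolution of the universal
cover of $X$, so Lemma~\ref{lem:cohomology} applies.
\end{proof}

The singularities play a real part in the construction of
Section~\ref{sec:realization}. The subgroup $K$ disappears from
$\pi_1(Y/\Gamma)$ precisely because it is generated by elements with fixed
points, and the regular locus of $Y/\Gamma$ has a fundamental group larger
than $G$ in general. We do not claim that $Y/\Gamma$ has a crepant
resolution.

For manifolds with holonomy $SU(n)$, Theorems~\ref{thm:obstruction}
and~\ref{thm:smooth} therefore give a restriction and a supply of
examples, but no classification. In particular, we do not know whether
such a manifold can have a nonsolvable fundamental group; by
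Theorem~\ref{thm:obstruction} and the even-dimensional case, its dimension
would be congruent to $3$ modulo $4$. Nor do we know whether every finite
group with a normal Sylow $2$-subgroup occurs for a Calabi--Yau variety of
dimension congruent to $1$ modulo $4$.

\end{document}
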